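\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\im}{\operatorname{Im}}

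\title{On non-split Cartan modular curves of level $7p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Furio and Lombardo proved that all rational points of the modular curve $X_{ns}^+(49)$ are CM, and proposed studying the curves $X_{ns}^+(7p)$ for other primes $p$. We prove the corresponding statement for $X_{ns}^+(35)$, $X_{ns}^+(77)$ and $X_{ns}^+(329)$, of genus $13$, $81$ and $1827$. Together with known results in prime level, this extends their theorem from $p=7$ to all primes $5\le p\le 31$ and to $p=47$. For these three exponents we solve the equations $x^3+x^2y-2xy^2-y^3=kz^p$, $k\in\{1,7\}$, in coprime integers. The method applies to every prime that satisfies two congruences and a class number condition. For such primes we show that a solution is determined by its reduction modulo $p^2$, and that this reduction satisfies explicit equations in finite polylogarithms. No Mordell--Weil group needs to be computed.
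\end{abstract}

\section{Introduction}

Let $E/\Q$ be an elliptic curve and let $N$ be a positive integer. We write
\[
\rho_{E,N}\colon \Gal(\overline{\Q}/\Q)\to \GL_2(\Z/N\Z)
\]
for the representation on the $N$-torsion of $E$. If $E$ does not have complex multiplication (CM), then $\rho_{E,p}$ is surjective for all large primes $p$ by a theorem of Serre \cite{Serre}, and it is expected that $p>37$ is large enough. A proof of the existence of a bound independent of $E$ has recently been announced by Alp\"oge and a collaborator, but it does not yield the value $37$ (see \cite[footnote 1]{BMV}). The explicit classification of the images of the $\rho_{E,N}$, known as Mazur's Program B, therefore still depends on finding the rational points of individual modular curves. The hardest of these are the curves $X_{ns}^+(N)$ attached to the normalisers $C_{ns}^+(N)$ of non-split Cartan subgroups \cite{RSZB}.

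Most of the known results in higher genus use quadratic Chabauty. In this way the rational points of $X_{ns}^+(N)$ have been shown to be CM for $N=13,17$ by Balakrishnan--Dogra--M\"uller--Tuitman--Vonk \cite{BDMTV1,BDMTV2}, for $N=19,23,29,31$ by Balakrishnan--M\"uller--Vonk \cite{BMV} (see also \cite{HLLMP}), and for $N=121$ by Jaswal \cite{Jaswal}. Level $49$ was treated by way of a generalised Fermat equation.

\begin{theorem}[{Furio--Lombardo \cite[Theorem 1.4]{FL}}]\label{thm: FL}
The set $X_{ns}^+(49)(\Q)$ consists of seven CM points.
\end{theorem}

The two curves of level $49$ that remained after \cite{FL} were settled by Nguyen Xuan \cite{NX} and by Arango-Pi\~neros--Zureick-Brown \cite{AZ}, who also report an independent proof by Karab\i y\i k. The $7$-adic images are thus classified. It remains to understand how a non-split Cartan structure at $7$ can combine with one at another prime. For $p\ne 7$ we write $X_{ns}^+(7p)$ for the normalisation of $X_{ns}^+(7)\times_{X(1)}X_{ns}^+(p)$.

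\begin{question}\label{q: 7p}
Is every rational point of $X_{ns}^+(7p)$ a CM point, for every prime $p\ge5$?
\end{question}

The bound $p\geq 5$ is needed, as $X_{ns}^+(21)(\Q)$ is infinite. Theorem \ref{thm: FL} is the case $p=7$. In \cite[\S1.1]{FL} a positive answer for large $p$ is deduced from the $abc$ conjecture, and the treatment of specific primes, starting with $p=5$, is left as a problem. Our main result is the following.

\begin{theorem}\label{thm: main}
All rational points of $X_{ns}^+(35)$, $X_{ns}^+(77)$ and $X_{ns}^+(329)$ are CM. Consequently, all rational points of $X_{ns}^+(7p)$ are CM for every prime $5\le p\le 31$ and for $p=47$.
\end{theorem}

The three curves have genus $13$, $81$ and $1827$, and each of them does have rational points. The statement about them cannot be read off from prime level: the curves $X_{ns}^+(5)$, $X_{ns}^+(7)$ and $X_{ns}^+(11)$ have infinitely many rational points, and to our knowledge $X_{ns}^+(47)(\Q)$ has not been determined. For $p=5$ the argument also covers the exceptional subgroup.

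\begin{corollary}\label{cor: five}
Let $E/\Q$ be an elliptic curve without CM such that $\im\rho_{E,7}\subseteq C_{ns}^+(7)$. If $E$ has no rational $5$-isogeny, then $\rho_{E,5}$ is surjective.
\end{corollary}

Both statements come from a Diophantine result. Put $L=\Q(\zeta_7)^+$ and
\begin{gather*}
F(x,y)=x^3+x^2y-2xy^2-y^3,\\
\mathcal T=\{\infty,0,-1\}\cup\{1,-2,-\tfrac12\}\cup\{2,-\tfrac13,-\tfrac32\}\cup\{\tfrac54,-\tfrac49,-\tfrac95\}.
\end{gather*}
We consider the equation
\begin{equation}\label{eq: main}
F(x,y)=kz^p,\qquad k\in\{1,7\},\quad x,y,z\in\Z,\quad \gcd(x,y)=1.
\end{equation}
For every odd $p$, each $x/y\in\mathcal T$ gives a solution with $z=\pm1$. These correspond to the twelve integral points of $X_{ns}^+(7)$ found by Kenku \cite{Kenku}.

\begin{theorem}\label{thm: equation}
If $p\in\{5,11,47\}$, every solution of \eqref{eq: main} has $x/y\in\mathcal T$.
\end{theorem}

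The case $p=7$ of this statement is contained in \cite{FL,AZ}, where the proofs depend on the Klein quartic. Our method instead works for the following class of exponents.

\begin{definition}
A prime $p\ge5$ is \emph{admissible} if $p\equiv2\pmod3$, $p$ is inert in $L$, and $p$ does not divide the class number of $L(\zeta_p)$.
\end{definition}

\begin{theorem}\label{thm: rigidity intro}
Let $p$ be an admissible prime. If two solutions of \eqref{eq: main} satisfy $xy'\equiv x'y\pmod{p^2}$, then $xy'=x'y$.
\end{theorem}

The proofs proceed in four steps.
\begin{enumerate}[(1)]
\item As observed in \cite{FL}, a rational point of $X_{ns}^+(7p)$ gives a solution of \eqref{eq: main}. The cross-ratio of $x/y$ with the roots of $F$ is an element $\lambda\in L$ such that $\lambda$ and $1-\lambda$ generate $p$-th powers of ideals.

\item Such a $\lambda$ lifts to the Fermat curve of degree $p$ over the maximal pro-$p$ extension of $L(\zeta_p)$ unramified outside $p$. For admissible $p$ this extension is totally ramified. From two distinct solutions that agree modulo $p^2$ we construct a non-trivial extension of its residue field, which is a contradiction. The model here is Kummer's treatment of the second case of Fermat's last theorem, and McCallum's Chabauty-theoretic approach to it \cite{McCallum}.

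\item The $p$-adic polylogarithm sheaf may be ramified at $\lambda$ at the primes dividing $z$, but its reduction modulo $p$ is not. We deduce that $\lambda$ satisfies, modulo $p$, equations of the type that Kim's method \cite{Kim} gives for the unit equation. For units, explicit equations of this type and the use of known points to find their coefficients go back to Dan-Cohen and Wewers \cite{DW1,DW2}; see \cite{LL} for number fields. The relation between $p$-adic, \'etale and finite polylogarithms has been studied in \cite{Besser,SS}, and finite polylogarithms are applied to Chabauty--Kim loci in \cite{BKL}.

\item The twelve known solutions determine the coefficients of the equations in weights $2$ and $4$. For $p=5,11,47$ no other class modulo $p^2$ survives, and step (2) finishes the proof.
\end{enumerate}

Section \ref{sec: prelim} recalls some facts on modular curves and establishes the properties of admissible primes. Sections \ref{sec: lambda}, \ref{sec: rigidity}, \ref{sec: polylog} and \ref{sec: computations} carry out the four steps in order.

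\subsection{Possible extensions}

We do not answer Question \ref{q: 7p} in general. Steps (2) and (3) are proved for all admissible primes, and step (4) is then a test requiring $O(p^2)$ operations in $\F_p$. We cannot show that this test always succeeds, nor that there are infinitely many admissible primes. The primes between $31$ and $47$ are not admissible: $37$ is irregular, and $41$ and $43$ split in $L$. In each case the total ramification used in step (2) is lost.

\paragraph{Calculations.} The numerical part of the proof consists of arithmetic modulo $p$ and $p^2$. It was done without computer algebra, and the data are recorded in Section \ref{sec: computations}. The linear systems that occur there are overdetermined, which gives a check on these data.

\section{Preliminaries}\label{sec: prelim}

\subsection{Modular curves}

The following is part of \cite[Theorems 1.4 and 1.5]{Zywina}. The parameter used there for $X_{ns}^+(7)$ is $1-2y/x$.

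\begin{theorem}[Zywina]\label{thm: Zywina}\phantom{~}
\begin{enumerate}[(i)]
\item There is an isomorphism $X_{ns}^+(7)\cong\PP^1_\Q$ under which the $j$-map is $G(x,y)^3/F(x,y)^7$, where
\[
G(x,y)=(2y-x)(2x^2-xy+y^2)(4x^2+5xy+2y^2)(4x^2-2xy-5y^2).
\]
\item Let $E/\Q$ be an elliptic curve without CM such that $5\nmid\#\im\rho_{E,5}$. Then either $j(E)=r^3(r^2+5r+40)$ for some $r\in\Q$, or $\im\rho_{E,5}\subseteq C_{ns}^+(5)$ and
\[
j(E)=\frac{5^3(r+1)(2r+1)^3(2r^2-3r+3)^3}{(r^2+r-1)^5}\quad\text{for some }r\in\PP^1(\Q).
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[Bajolet--Bilu--Matschke \cite{BBM}]\label{thm: BBM}
For primes $11\le p\le97$, every rational point of $X_{ns}^+(p)$ with integral $j$-invariant is CM.
\end{theorem}

\subsection{Admissible primes}

\begin{lemma}\label{lemma: admissible}
The primes $5$, $11$ and $47$ are admissible.
\end{lemma}

\begin{proof}
The first two conditions are clear. By the reflection theorem \cite[Theorem 10.11]{Washington}, it suffices to show that $p$ does not divide the relative class number of $L(\zeta_p)$. The three primes are regular. By the class number formula and Kummer's congruences \cite[Chapters 4 and 5]{Washington}, we therefore have to show that
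\[
B_{n,\chi}=2\cdot7^{n-1}\sum_{i=1}^3\chi(i)\bigl(B_n(i/7)-B_n(0)\bigr)
\]
is prime to $p$ for even $n$ with $2\le n\le p-1$, where $\chi$ is a cubic character of conductor $7$. The polynomial $B_n(T)-B_n(0)$ is $p$-integral, and $p$ is inert in $\Q(\zeta_3)$. So if $B_{n,\chi}$ is not prime to $p$, the six values $B_n(i/7)=B_n(1-i/7)$ are congruent to each other modulo $p$.

Now $B_n(T+1)-B_n(T)=nT^{n-1}$. Modulo $5$ we have $(2/7,4/7)\equiv(1,2)$, and modulo $11$ we have $(6/7,2/7)\equiv(4,5)$, which settles these primes. Modulo $47$ we have $(2/7,4/7)\equiv(7,14)$. For $n=2,4,\dots,46$ the sums $7^{n-1}+8^{n-1}+\dots+13^{n-1}$ are congruent to
\[
23,38,27,4,15,37,15,45,24,11,37,1,42,3,4,8,16,11,28,10,25,37,9,
\]
and none of these is zero.
\end{proof}

From now on $p$ is an admissible prime. We fix a primitive $p$-th root of unity $\zeta$ and put $M=L(\zeta)$. Let $L_p$ be the completion of $L$ at $p$. Its residue field is $\F_q$ with $q=p^3$. We write $\Tr$ for the trace of $L/\Q$ and for that of $\F_q/\F_p$. Let $\sigma\in\Gal(L/\Q)$ be the \emph{inverse} of the Frobenius at $p$, and let $\Omega$ be the maximal pro-$p$ extension of $M$ unramified outside $p$. The next lemma is classical.

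\begin{lemma}\label{lemma: Omega}\phantom{~}
\begin{enumerate}[(i)]
\item The extension $\Omega/L$ is totally ramified at $p$.
\item If $i$ is even and $2\le i\le p-3$, there is no non-zero $\Gal(M/L)$-equivariant continuous homomorphism $\Gal(\Omega/M)\to\F_p(i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The extension $M/L$ is totally ramified at $p$, so $M$ has a single prime above $p$. If its inertia group in the pro-$p$ group $\Gal(\Omega/M)$ were proper, it would lie in an open normal subgroup of index $p$. This would give an unramified cyclic extension of $M$ of degree $p$, which proves (i).

Since $p$ does not divide the class number of $M$, Kummer theory identifies the homomorphisms in (ii) with the $\F_p(1-i)$-isotypic part of $\OO_M[1/p]^\times\otimes\F_p$. For every $\epsilon\in\OO_M[1/p]^\times$ the quotient $\epsilon/\bar\epsilon$ is a root of unity. Hence the part on which complex conjugation acts by $-1$ is $\mu_p=\F_p(1)$, and (ii) follows.
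\end{proof}

\section{From rational points on modular curves to cross-ratios}\label{sec: lambda}

The following is a form of the reduction in \cite[Proposition 3.1 and Appendix]{FL}.

\begin{proposition}\label{prop: reduction}
Let $E/\Q$ be an elliptic curve with $j(E)=G(x,y)^3/F(x,y)^7$ for coprime integers $x,y$. If $p\nmid\#\im\rho_{E,p}$, then $(x,y)$ gives a solution of \eqref{eq: main}.
\end{proposition}

\begin{proof}
Up to sign, the resultants of $F$ with the four factors of $G$ are $7,7^2,7^2,7^2$. So if a prime $\ell\ne7$ divides $F(x,y)$, then $v_\ell(j(E))=-7v_\ell(F(x,y))$. By the theory of the Tate curve this number is divisible by $p$, since otherwise $\im\rho_{E,p}$ would contain an element of order $p$. Finally $49\nmid F(x,y)$, because $F(T+2,1)=T^3+7T^2+14T+7$ is an Eisenstein polynomial.
\end{proof}

\begin{definition}
Let $\cS_p$ be the set of $\lambda\in L\setminus\{0,1\}$ such that $\sigma\lambda=1/(1-\lambda)$ and the valuation of $\lambda$ at every finite prime is divisible by $p$.
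\end{definition}

The set $\cS_p$ is stable under $\sigma$. If $\lambda\in\cS_p$ has trace $s$, its conjugates $\lambda$, $1/(1-\lambda)$, $1-1/\lambda$ are the roots of
\[
\Pi_s(T)=T^3-sT^2+(s-3)T+1.
\]
As $p$ is inert and $\lambda$ has norm $-1$, both $\lambda$ and $1-\lambda$ are units at $p$. Since $-3$ is not a square in $\F_q$, the elements $\lambda^2-\lambda+1$ and
\[
\delta=s^2-3s+9
\]
are units at $p$ as well. In particular the reduction $\bar\lambda\in\F_q$ is not fixed by $\sigma$. We put
\[
\xi=\sigma\bar\lambda=\frac1{1-\bar\lambda},\qquad\text{so that}\qquad \xi^p=\bar\lambda\quad\text{and}\quad \xi^{p+1}-\xi+1=0.
\]

Let $\theta$ be a root of $F(T,1)$, put $\theta_i=\sigma^i\theta$, and define
\[
\lambda(x/y)=\frac{\theta_1-\theta_2}{\theta_0-\theta_2}\cdot\frac{x-\theta_0y}{x-\theta_1y}.
\]

\begin{lemma}\label{lemma: cross ratio}
The map $x/y\mapsto\lambda(x/y)$ is injective, and sends the solutions of \eqref{eq: main} into $\cS_p$. If two solutions satisfy $xy'\equiv x'y\pmod{p^2}$, their images are congruent modulo $p^2$.
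\end{lemma}

\begin{proof}
The map is a M\"obius transformation. The three conjugates of $(\theta_1-\theta_2)(x-\theta_0y)$ add up to zero, which gives $\sigma\lambda=1/(1-\lambda)$. At the prime above $7$, conjugate elements have the same valuation, so $\lambda$ is a unit there. Any other prime divides at most one of the factors $x-\theta_iy$ of $F(x,y)$, and does so to a power divisible by $p$. The inert prime $p$ divides none of these factors, and this gives the last claim.
\end{proof}

\begin{remark}\label{rmk: known}
The twelve elements $\lambda(t)$ with $t\in\mathcal T$ form four $\sigma$-orbits in $\cS_p$, which we call the \emph{known} orbits. Put $\eta=-\theta$ and $\eta'=2-\theta^2$, a conjugate of $\eta$. If $p\equiv\pm3\pmod7$, the known orbits are those of
\[
\eta,\quad -\eta/\eta'^3,\quad \eta/\eta'^2,\quad \eta^3/\eta'^8,\qquad\text{with } s=1,\ 15,\ -5,\ -1259.
\]
If $p\equiv\pm2\pmod 7$, they are the orbits of the inverses of these units, with $s=2,\ -12,\ 8,\ 1262$. To prove Theorem \ref{thm: equation} it suffices to show that $\#\cS_p\le12$.
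\end{remark}

\section{From congruences to equalities via the Fermat curve}\label{sec: rigidity}

In this section we prove the following statement, which implies Theorem \ref{thm: rigidity intro} by Lemma \ref{lemma: cross ratio}.

\begin{theorem}\label{thm: rigidity}
Two elements of $\cS_p$ that are congruent modulo $p^2$ are equal.
\end{theorem}

\subsection{The Fermat curve and its Jacobian}

Let $C$ be the projective curve $X^p+Y^p=1$ and let $J$ be its Jacobian. Let $C^\circ$ be the affine curve on which $X$ and $Y$ are invertible, and let $\tilde J$ be the generalised Jacobian of $C$ with modulus the reduced divisor $C\setminus C^\circ$. Over $M$ it is an extension of $J$ by a split torus.

The group $\Gamma=\mu_p\times\mu_p$ acts on $C$, $J$ and $\tilde J$. For an element $\gamma=\sum c_gg$ of a group ring of $\Gamma$ we write $\hat\gamma(i,j)=\sum c_g\,g_1^ig_2^j$, where $g=(g_1,g_2)$. The forms $X^{i-1}Y^{j-p}dX$ with $(i,j)$ in
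\[
\Sigma=\{(i,j): i,j\ge1,\ i+j\le p-1\}
\]
are a basis of the regular differentials on $C$. Hence the action of $\gamma$ on $\Lie J$ depends only on the restriction of $\hat\gamma$ to $\Sigma$. The next fact is well known; compare \cite{AI}.

\begin{lemma}\label{lemma: divisible}
The group $J(\Omega)$ is $p$-divisible and contains $J[p^\infty]$.
\end{lemma}

\begin{proof}
The variety $J$ is isogenous over $\Q$ to the product of the Jacobians $J_i$ of the curves $Z^p=T^i(1-T)$, for $1\le i\le p-2$ (see \cite{GR}). The Tate module of $J_i$ is free of rank one over $\Z_p[\zeta]$, and $J_i[1-\zeta]$ is generated by the rational point $(0,0)-\infty$. So $\Gal(\overline M/M)$ acts on $T_pJ$ through a pro-$p$ group. As $J$ has good reduction outside $p$, we get $J[p^\infty]\subset J(\Omega)$. Dividing a point of $J(\Omega)$ by $p$ then gives a $p$-extension of $\Omega$ unramified outside $p$, and such an extension is trivial.
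\end{proof}

Let $K\supset\Omega$ be the union of the completions at $p$ of the finite subextensions of $\Omega/M$. By Lemma \ref{lemma: Omega}(i) its residue field is $\F_q$. We normalise the valuation by $v(p)=1$, and put $\pi=\zeta-1$ and $\varepsilon=v(\pi)=1/(p-1)$.

The function $h=(1-X)/(1-Y)$ has divisor $p\,(1,0)-p\,(0,1)$. It is a unit on $C^\circ$, so evaluating it on divisors defines a homomorphism $H\colon\tilde J\to\mathbb G_m$.

\begin{lemma}\label{lemma: trace}
Let $R\in\tilde J(K)$ be a point whose image in $J(K)$ has a non-zero multiple in $J(\Omega)$, meaning that $nR$ maps into $J(\Omega)$ for some $n\ge1$. If $H(R)=1+p\pi b$ with $v(b)\ge0$, then $\Tr\bar b=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma: divisible} we may take $n$ prime to $p$, and then the image of $R$ lies in $pJ(K)$. The map $\tilde J(K)\to J(K)$ is surjective by Hilbert's Theorem 90. By Weil reciprocity, the restriction of $H$ to the split torus is the $p$-th power of a character. Hence $H(R)$ is a $p$-th power in $K$, necessarily of the form $(1+\pi b')^p$ with $v(b')\ge0$. Since $\pi^{p-1}\equiv-p\pmod{p\pi}$, we obtain $\bar b=\bar b'-\bar b'^p$ with $\bar b'\in\F_q$.
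\end{proof}

\subsection{The difference of two close points}

\begin{proposition}\label{prop: close points}
Let $\lambda,\lambda'\in\cS_p$ satisfy $\lambda'=\lambda+p^{m+2}c$, where $m\ge0$ and $c$ is a unit at $p$. Let $\beta\in\Q[\Gamma]$ be such that $\hat\beta(i,j)\in\pi\Z_p[\zeta]$ for all $(i,j)\in\Sigma$, and let $\psi(i,j)\in\F_p$ be the reduction of $\hat\beta(i,j)/\pi$. Then
\begin{equation}\label{eq: trace test}
\Tr\left(\frac{\bar c}{\bar\lambda(1-\bar\lambda)}\sum_{(i,j)\in\Sigma}\psi(i,j)\binom{i+j}{i}\xi^i(1-\xi)^j\right)=0.
\end{equation}
\end{proposition}

\begin{proof}
The elements $\lambda$, $1-\lambda$, $\lambda'$, $1-\lambda'$ generate $p$-th powers of ideals, so their $p$-th roots lie in $\Omega$. Choose $P=(X_0,Y_0)\in C(\Omega)$ with $X_0^p=\lambda$. It reduces to $(\xi,1-\xi)$. Let $K_0=L_p(\zeta,X_0,Y_0)\subset K$, with ring of integers $\OO$. The binomial series gives a point $P'=(X_0',Y_0')\in C(K_0)\cap C(\Omega)$ with $X_0'^p=\lambda'$ and $X_0'/X_0\equiv Y_0'/Y_0\equiv1\pmod{p^{m+1}}$.

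\smallskip
\emph{Step 1: the logarithm of $P'-P$.} Substitute $X=X_0(1+\pi X_1)$ and $Y=Y_0(1+\pi Y_1)$ in the equation of $C^\circ$, and divide by $p\pi$. The result has coefficients in $\OO$ and reduces to
\[
\bar\lambda(X_1-X_1^p)+(1-\bar\lambda)(Y_1-Y_1^p)=0.
\]
We obtain a smooth $\Gamma$-stable model of $C^\circ$ over $\OO$. On it the $\Gamma$-invariant function $S=(X^p-\lambda)/(p\pi)$ is an \'etale coordinate, and $P$ and $P'$ have the same reduction.

The map $Q\mapsto[Q-P]$ extends to a morphism from this model to the N\'eron lft-model of $\tilde J$ over $\OO$ \cite[Chapter 10]{BLR}. Let $\Lambda\subset\Lie\tilde J_{K_0}$ be the Lie algebra of the latter, a $\Gamma$-stable lattice. The invariant differentials of the N\'eron model pull back to elements of $\OO[[S]]\,dS$ near $P$. Integrating, we get
\[
\log[P'-P]=\sum_{n\ge1}\frac{S(P')^n}{n}A_n,\qquad A_n\in\Lambda,\qquad S(P')=\frac{p^{m+1}c}{\pi}.
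\]
As $p\ge5$, we have $n(1-\varepsilon)-v(n)\ge2-2\varepsilon$ for all $n\ge2$. Therefore
\begin{equation}\label{eq: log}
p^{-m}\log[P'-P]=\frac{pc}{\pi}A_1+\sum_{n\ge2}d_nA_n,\qquad v(d_n)\ge2-2\varepsilon.
\end{equation}

\smallskip
\emph{Step 2: replacing $\beta$ by an operator with small denominator.} By Newton interpolation on the triangular grid $\{(\zeta^i,\zeta^j):(i,j)\in\Sigma\}$, there is a polynomial in two variables of total degree at most $p-3$ that takes the values $\hat\beta(i,j)$ there. Its coefficients are integral combinations of divided differences of order at most $p-3$. They thus have valuation at least $\varepsilon-(p-3)\varepsilon=3\varepsilon-1$. Substituting the generators $(\zeta,1)$ and $(1,\zeta)$ of $\Gamma$ for the variables, we obtain
\[
\gamma=\sum_g c_gg\in K_0[\Gamma]\quad\text{with}\quad v(c_g)\ge3\varepsilon-1\quad\text{and}\quad\hat\gamma=\hat\beta\text{ on }\Sigma.
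\]
By \eqref{eq: log}, the vector $A=p^{-m}\gamma\log[P'-P]$ lies in $\pi^2\Lambda$, where the exponential of the formal group converges. Put $R=\exp A\in\tilde J(K_0)$. The elements $\gamma$ and $\beta$ act in the same way on $\Lie J$, the coefficients of $\beta$ are rational, and the logarithm on $J(K_0)$ has finite kernel. Hence $R$ satisfies the hypothesis of Lemma \ref{lemma: trace}. Moreover $H(R)=\exp(dH(A))$.

\smallskip
\emph{Step 3: computing $dH(A)$.} The number $dH(gA_n)$ is the coefficient of $S^{n-1}dS$ in the expansion of $d\log h$ at $gP$. From $d\log X=\pi\,dS/X^p$ and $d\log Y=-\pi\,dS/Y^p$ we find
\[
\frac{d\log h}{dS}=-\frac{\pi}{X^pY^p}\left(1+\sum_{i=1}^{p-1}(X^i+Y^i)\right)
=\frac{\pi}{X^pY^p}\left(\sum_{(i,j)\in\Sigma}\binom{i+j}{i}X^iY^j-\sum_{n=0}^{p-1}(X+Y)^n\right).
\]
In particular $v(dH(gA_n))\ge\varepsilon$. So the terms with $n\ge2$ in \eqref{eq: log} contribute to $dH(A)$ an element of valuation at least $(2-2\varepsilon)+(3\varepsilon-1)+\varepsilon=1+2\varepsilon$.

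At each point $gP$ we have $(1-X-Y)^p\equiv0$ and $\sum_{n<p}(X+Y)^n\equiv(1-X-Y)^{p-1}$ modulo $p$. This last sum therefore has valuation at least $1-1/p$. Its contribution to $dH(A)$ through the term $n=1$ has valuation at least
\[
(1-\varepsilon)+(3\varepsilon-1)+\varepsilon+1-1/p>1+2\varepsilon.
\]
What remains is
\[
dH(A)\equiv\frac{pc}{\lambda(1-\lambda)}\sum_{(i,j)\in\Sigma}\hat\beta(i,j)\binom{i+j}{i}X_0^iY_0^j\pmod{p\pi^2}.
\]
Thus $H(R)=1+p\pi b$, where $\bar b$ is the element whose trace appears in \eqref{eq: trace test}. Lemma \ref{lemma: trace} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: rigidity}]
Suppose that $\lambda\neq\lambda'$ are congruent modulo $p^2$, and define $c$ as in Proposition \ref{prop: close points}. For the rest of the proof we work in $\F_q$ and omit the bars. Subtracting the relations $\sigma\lambda=1/(1-\lambda)$ and $\sigma\lambda'=1/(1-\lambda')$ before reducing gives $\sigma c=c/(1-\lambda)^2$. The element $\lambda^2-\lambda+1$ satisfies the same relation, so $c\in\F_p^\times\cdot(\lambda^2-\lambda+1)$.

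We apply the proposition to
\[
\beta_1=(\zeta,1)-(1,1)\qquad\text{and}\qquad\beta_2=\frac{\beta_1}p\sum_{n=0}^{p-1}(\zeta^n,\zeta^{-n}).
\]
For $\beta_1$ we have $\psi(i,j)=i$, and the sum in \eqref{eq: trace test} is
\[
\sum_{n=1}^{p-1}n(\xi-\xi^n)=-\xi(1-\xi)^{p-2}=-\frac{(1-\lambda)^2}{\lambda^2}.
\]
For $\beta_2$ we have $\psi(i,i)=i$, and $\psi(i,j)=0$ for $i\ne j$. Differentiating the identity $\sum_{i<p/2}\binom{2i}{i}T^i=(1-4T)^{(p-1)/2}$ in $\F_p[T]$, we see that the sum is
\[
2\xi(1-\xi)(1-2\xi)^{p-3}=\frac{2\lambda(1-\lambda)(1-2\lambda)}{(1+\lambda)^3}.
\]
It follows that both of the traces
\[
\Tr\frac{(\lambda^2-\lambda+1)(1-\lambda)}{\lambda^3}=\delta(1-s),\qquad
\Tr\frac{(\lambda^2-\lambda+1)(1-2\lambda)}{(1+\lambda)^3}=\frac{9\delta(15-s)}{(2s-3)^3}
\]
vanish. Here the right-hand sides are obtained by summing over the roots of $\Pi_s$, and $2s-3=-\Pi_s(-1)\ne0$. Since $\delta\ne0$, we get $s=1=15$ in $\F_p$. This is impossible, as $p\nmid14$.
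\end{proof}

\section{From cross-ratios to equations in finite polylogarithms}\label{sec: polylog}

\subsection{Statement of the equations}

For $\lambda\in\cS_p$, let $a=a(\lambda)\in\F_q$ be the reduction of $p^{-1}\log\lambda$. Explicitly,
\begin{equation}\label{eq: a}
pa\equiv1-(\sigma\lambda)^p/\lambda\pmod{p^2}.
\end{equation}
The pair $(\bar\lambda,a)$ determines $\lambda$ modulo $p^2$, and hence determines $\lambda$ by Theorem \ref{thm: rigidity}. In particular $\cS_p$ is finite. As $\lambda$ has norm $-1$, the element $a$ lies in $W=\ker(\Tr\colon\F_q\to\F_p)$. Put $m_0=\xi-1$, and for $i\ge1$ put
\begin{equation}\label{eq: m b}
m_i=-\xi\sum_{j=1}^{p-1}\frac{\xi^j}{j^i},\qquad b_i=i\,m_i+a\,m_{i-1}.
\end{equation}
Writing $a^*=\sigma a-\sigma^2a$, we define five elements of $\F_p$ by
\[
N=\Tr(a^2),\qquad I=\Tr(ab_3),\qquad I^*=\Tr(a^*b_3),\qquad B_2=\Tr b_2,\qquad B_4=\Tr b_4.
\]

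\begin{theorem}\label{thm: sieve}
There are constants $c_0,c_1,c_2,c_3\in\F_p$ such that every $\lambda\in\cS_p$ satisfies
\begin{align}
B_2&=c_0N,\label{eq: E2}\\
B_4&=c_1I+c_2I^*+c_3N^2\qquad\text{if }p>5.\label{eq: E4}
\end{align}
\end{theorem}

\subsection{Mixed Tate representations modulo $p$}

Fix $1\le n\le p-2$. Let $T$ be a lattice in a crystalline representation of $\Gal(\overline{L_p}/L_p)$. Suppose that $T$ has a stable filtration $T=T^0\supset\dots\supset T^{n+1}=0$ with $T^i/T^{i+1}=V_i\otimes\Z_p(i)$, where $V_i$ is a free $\Z_p$-module with trivial action. Put $V=\bigoplus V_i$.

The induced filtration on $D_{\mathrm{cris}}(T\otimes\Q_p)$ has associated graded $V\otimes L_p$. It has two canonical splittings, one given by the Hodge filtration and the other by Frobenius. They differ by the \emph{period matrix}
\[
g=1+g_1+\dots+g_n\in\End(V)\otimes L_p,
\]
where $g_i$ raises degrees by $i$.

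Let $\bar T=T/pT$, and choose a subgroup $\Delta$ of order $p-1$ in $\Gal(L_p(\bar T,\zeta)/L_p)$. It acts on the graded pieces by distinct characters, so its eigenspaces identify $\bar T$ with $\bar V=V/pV$. Let $\cA\subseteq\End(\bar V)$ be the $\F_p$-algebra generated by the Galois action. It contains the projectors onto the $\bar V_i$. By the \emph{coordinates} of an element of $\End(\bar V)\otimes\F_q$ we mean its components in $\End(\bar V)$ with respect to a fixed $\F_p$-basis of $\F_q$.

The integrality statement in the next lemma is known for iterated integrals; see \cite{Chatz}.

\begin{lemma}\label{lemma: FL}
The matrices $p^{-i}g_i$ are integral. If $\Phi_i$ denotes the reduction of $p^{-i}g_i$, then $\cA$ is generated by the projectors and the coordinates of $\Phi_1,\dots,\Phi_n$.
\end{lemma}

\begin{proof}
We use the following results of Fontaine and Laffaille \cite{FoL}, valid for filtration jumps in an interval of length at most $p-2$. Their functor from filtered modules of finite length to Galois modules is exact and fully faithful, and its image is closed under subobjects. Stable lattices in crystalline representations correspond to strongly divisible lattices.

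Let $D\supset D^i$ be the strongly divisible lattices corresponding to $T\supset T^i$. Morphisms of Fontaine--Laffaille modules are strict, so $D=\bigoplus D_i$ with $D_i=D^i\cap\operatorname{Fil}^{-i}D\cong V_i\otimes\OO_{L_p}$. Let $\phi$ be the Frobenius of $L_p$. By strong divisibility, the crystalline Frobenius acts on $D_i$ as $p^{-i}U\phi$, where $U$ is an integral unipotent matrix.

Put $\tilde g=\sum_{i\ge0}p^{-i}g_i$, with $g_0=1$. The matrix $g$ intertwines the Frobenius of the associated graded with that of $D$, which amounts to
\[
U\phi(\tilde g)=g=\sum_{i\geq 0} p^i\tilde g_i.
\]
In degree $i\ge1$, this expresses $\phi(\tilde g_i)-p^i\tilde g_i$ integrally in terms of the $\phi(\tilde g_j)$ with $j<i$. So $\tilde g$ is integral by induction, and its reduction $\Phi$ satisfies $\phi(\Phi)=\bar U^{-1}$.

For $r\ge1$, strictness shows that the subobjects of $(D/pD)^r$ are the spaces $V'\otimes\F_q$, where $V'\subseteq\bar V^r$ is graded and $V'\otimes\F_q$ is stable under $\bar U$. The last condition is equivalent to stability under $\Phi$. The corresponding Galois submodule of $\bar T^r=\bar V^r$ has associated graded $V'$. It is stable under $\Delta$, so it equals $V'$. Thus the two algebras in the statement have the same invariant subspaces in $\bar V^r$. Taking $r=\dim\bar V$ and identifying $\bar V^r$ with $\End(\bar V)$, we see that each algebra is stable under left multiplication by the other. Hence they are equal.
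\end{proof}

\subsection{The polylogarithm sheaf}

Let $\Li_i$ be Coleman's $p$-adic polylogarithm. We need the following standard description of the polylogarithmic quotient of the module of pro-$p$ paths on $\PP^1\setminus\{0,1,\infty\}$ that start at the tangential base point $\overrightarrow{01}$. See \cite{Deligne} for its construction and realisations, \cite{Olsson} for the crystalline comparison, and \cite{Kim} for the expression in terms of Coleman functions.

\begin{theorem}\label{thm: polylog sheaf}
For $1\le n\le p-2$ there is a lisse $\Z_p$-sheaf $\mathcal P$ on $\PP^1\setminus\{0,1,\infty\}$ over $\Z[1/p]$, filtered with successive quotients $\Z_p(0),\dots,\Z_p(n)$, with the following property. If $\lambda\in L_p$ and $1-\lambda$ are units, the fibre $\mathcal P_\lambda$ is crystalline. Up to sign conventions and inversion, its period matrix has the entries
\[
g_{i,0}=\Li_i(\lambda)\quad(1\le i\le n),\qquad g_{i,j}=\frac{(\log\lambda)^{i-j}}{(i-j)!}\quad(1\le j\le i\le n).
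\]
\end{theorem}

The conventions do not matter for us. Signs can be absorbed in the choice of basis, and inverting $g$ does not change the algebra described in Lemma \ref{lemma: FL}. For $\lambda\in\cS_p$ and $1\le i\le p-2$, let $\ell_i\in\F_q$ be the reduction of $p^{-i}\Li_i(\lambda)$.

\begin{lemma}\label{lemma: finite polylog}
We have $\ell_1=b_1=\sigma a$, and $\displaystyle i\,\ell_i=\sum_{j=0}^{i-1}\frac{a^j}{j!}\,b_{i-j}$ for $1\le i\le p-2$.
\end{lemma}

\begin{proof}
Let $\omega$ be the Teichm\"uller lift of $\bar\lambda$. By \cite[Proposition 2.1 and Corollary 2.2]{Besser}, the number $p^{-i}\Li_i(\omega)$ is integral and reduces to
\[
-(1-\xi^p)^{-1}\sum_{j=1}^{p-1}\xi^j/j^i=m_i.
\]
For $i\le0$ the function $\Li_i(T)$ lies in $\Z[T,1/(1-T)]$, and $\Li_0(\omega)=\omega/(1-\omega)$ reduces to $m_0$. In the expansion
\[
\Li_i(\lambda)=\sum_{j\ge0}\frac{(\log\lambda)^j}{j!}\Li_{i-j}(\omega)
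\]
the terms with $j>i$ are divisible by $p^{i+1}$, because $i\le p-2$. Hence $\ell_i=\sum_{j=0}^i a^jm_{i-j}/j!$, which is equivalent to the stated formula. Finally, $\Li_1(\lambda)=-\log(1-\lambda)=\log\sigma\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: sieve}]
Take $n=2$ if $p=5$, and $n=4$ otherwise. Let $T=\bigoplus_{\lambda\in\cS_p}\mathcal P_\lambda$, a representation of $\Gal(\overline L/L)$.

The sheaf $\mathcal P/p\mathcal P$ has rank less than $p$, and its local monodromy at $0,1,\infty$ is unipotent. This monodromy therefore has order dividing $p$. At every prime of $L$, the intersection multiplicity of $\lambda\in\cS_p$ with each of $0,1,\infty$ is divisible by $p$. By Abhyankar's lemma, used as in \cite{DG}, the module $\bar T$ is unramified outside $p$. So the action on $\bar T$ factors through $\Gal(\Omega/L)$. By Lemma \ref{lemma: Omega}(i), the local and global Galois groups have the same image. In particular $\cA$ is generated by the projectors and the image of $\Gal(\Omega/M)$.

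Write $\cA=\bigoplus_{i\ge0}\cA_i$, where $\cA_i$ raises degrees by $i$, and put $\cA_+=\bigoplus_{i\ge1}\cA_i$. The algebra $\cA_0$ is spanned by the projectors. The map
\[
\Gal(\Omega/M)\to\cA_+/\cA_+^2,\qquad\tau\mapsto\tau-1
\]
is a $\Delta$-equivariant homomorphism whose image generates the target as an $\cA_0$-module. The group $\Delta$ acts on $\cA_i$ by conjugation as it does on $\F_p(i)$. Hence Lemma \ref{lemma: Omega}(ii) gives $\cA_i\subseteq\cA_+^2$ for even $i\geq 2$. Together with Lemma \ref{lemma: FL}, this shows that $\cA$ is generated by the projectors and the coordinates of the $\Phi_i$ with $i$ odd.

We can therefore express the coordinates of $\Phi_2$, and of $\Phi_4$ if $n=4$, homogeneously in terms of these generators. Now read off the entries in positions $(2,0)$ and $(4,0)$ of the block belonging to $\lambda$. We find that $\ell_2$ is a quadratic form in the $\F_p$-coordinates of $a$. Likewise, $\ell_4$ is the sum of a quartic form in the coordinates of $a$ and a bilinear form in those of $a$ and $\ell_3$. These forms have coefficients in $\F_q$ and do not depend on $\lambda$. By Lemma \ref{lemma: finite polylog}, the same statements hold with $b_2,b_3,b_4$ in place of $\ell_2,\ell_3,\ell_4$.

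Take traces. The set $\cS_p$ is stable under $\sigma$, and $a$ and the $b_i$ are $\sigma$-equivariant functions of $\lambda$. Averaging, we may assume that the forms giving $B_2$ and $B_4$ are $\sigma$-invariant. The eigenvalues of $\sigma$ on $W$ are the two primitive cube roots of unity. So the invariant quadratic and quartic forms on $W$ are the multiples of $N$ and $N^2$, and the invariant bilinear forms on $W\times\F_q$ are spanned by $I$ and $I^*$.
\end{proof}

\section{The sets $\cS_5$, $\cS_{11}$ and $\cS_{47}$}\label{sec: computations}

\subsection{Coordinates}

Let $\lambda\in\cS_p$. From now on $s$ and $\delta$ are taken modulo $p$, so that $\F_q=\F_p[\xi]$ with $\Pi_s(\xi)=0$. The possible values of $s$ are the $(p+1)/3$ elements for which $\Pi_s(T)$ divides $T^{p+1}-T+1$. Put
\[
r=2s-3,\qquad e=3\xi-s,\qquad w=\bar\lambda-\sigma^2\bar\lambda=2\xi^2+(1-2s)\xi+s-4.
\]
Then $e,w\in W$, and one checks the identities
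\begin{gather*}
e=(2\xi-1)w,\qquad \sigma w=m_0w,\qquad w^*=e,\qquad e^*=-3w,\qquad e^2+3w^2=4\delta,\\
\Tr(e^2,\,ew,\,w^2)=(6\delta,\,0,\,2\delta),\qquad \Tr(e^3,\,e^2w,\,ew^2)=(3r\delta,\,9\delta,\,-r\delta).
\end{gather*}
Write $a=\alpha e+uw$ with $\alpha,u\in\F_p$. By Lemma \ref{lemma: finite polylog} we have $\sigma a=m_1+am_0$, and therefore
\begin{equation}\label{eq: alpha}
wm_1=w\,\sigma a-a\,\sigma w=-2\delta\alpha.
\end{equation}
Thus $\alpha$ depends only on $s$. By Theorem \ref{thm: rigidity}, \emph{the $\sigma$-orbit of $\lambda$ is determined by the pair $(s,u)$}. With $\mu=\frac13\Tr m_2$ we have
\begin{equation}\label{eq: N B2}
N=2\delta(3\alpha^2+u^2),\qquad B_2=6\mu-2\delta\alpha(3u+r\alpha).
\end{equation}

\subsection{The prime $5$}

\begin{proposition}\label{prop: 5}
We have $\#\cS_5\le12$.
\end{proposition}

\begin{proof}
For $p=5$ we have $m_1=-\xi^2(1-\xi)(\xi^2-\xi+1)\ne0$, so $\alpha\ne0$ by \eqref{eq: alpha}. By \eqref{eq: N B2}, the polynomial $B_2-c_0N$ in $u$ then has degree $1$ or $2$, whatever the value of $c_0$. There are two values of $s$, and hence at most four pairs $(s,u)$.
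\end{proof}

\subsection{The primes $11$ and $47$}

\begin{proposition}\label{prop: 11 47}
We have $\#\cS_{11}\le12$ and $\#\cS_{47}\le12$.
\end{proposition}

\begin{proof}
For each $s$ we evaluate the sums $m_i$ of \eqref{eq: m b}. In every case $m_2=\mu+\nu e$ for some $\nu\in\F_p$. Tables \ref{table: 11} and \ref{table: 47} list $\alpha,\mu,\nu$ and, where they are needed,
\[
\kappa_1=\Tr(em_3),\qquad\kappa_2=\Tr(wm_3),\qquad\kappa_3=\Tr m_4.
\]
For example, for $p=11$ and $s=1$ we have
\[
m_1=10+10\xi+7\xi^2,\qquad m_2=5\xi,\qquad m_3=2+3\xi^2,\qquad m_4=4+4\xi+5\xi^2.
\]
With $d=3\alpha^2-u^2$, the trace identities above give
\begin{align*}
I&=3(\alpha\kappa_1+u\kappa_2)+\mu N+\nu\delta(rd+18\alpha u),\\
I^*&=3(u\kappa_1-3\alpha\kappa_2)+\nu\delta(6r\alpha u-9d),\\
B_4&=4\kappa_3+\alpha\kappa_1+u\kappa_2.
\end{align*}

We next compute $a$ for the first known orbit of Remark \ref{rmk: known}, using \eqref{eq: a}. Write $\lambda_1=\sigma\lambda$.
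\begin{itemize}
\item For $p=11$ we have $s=1$ and $\lambda_1^{11}=-89+131\lambda_1+155\lambda_1^2$. So $a=7+7\xi+\xi^2=8e+6w$, which gives $N=2$, $B_2=1$ and $c_0=6$.
\item For $p=47$ we have $s=2$ and $\lambda_1^{47}\equiv1128+609\lambda_1+1881\lambda_1^2\pmod{47^2}$. So $a=30+24\xi+24\xi^2=20e+12w$, which gives $N=16$, $B_2=6$ and $c_0=18$.
\end{itemize}
Equation \eqref{eq: E2} is now an explicit quadratic equation in $u$ for each $s$. The tables list all its roots, together with the values of $N,I,I^*,B_4$.

\begin{table}[ht]
\centering\small
\begin{tabular}{r|rrrrrr|ll}
\toprule
$s$&$\alpha$&$\mu$&$\nu$&$\kappa_1$&$\kappa_2$&$\kappa_3$&\multicolumn{2}{l}{roots of \eqref{eq: E2}, as $(u;\,N,I,I^*,B_4;\,\mathcal E)$}\\
\midrule
0&4&3&8&&&&none&\\
1&8&9&9&10&10&8&$\mathbf{(6;\,2,8,4,7;\,0)}$&$(1;\,7,1,2,1;\,2)$\\
4&1&5&5&0&8&0&$\mathbf{(8;\,4,10,8,9;\,0)}$&\\
6&1&5&7&7&0&8&$\mathbf{(4;\,3,1,2,6;\,0)}$&$\mathbf{(1;\,7,7,5,6;\,0)}$\\
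\bottomrule
\end{tabular}
\caption{Data for $p=11$. The known orbits are in bold.}\label{table: 11}
\end{table}

\begin{table}[ht]
\centering\small
\begin{tabular}{r|rrrrrr|ll}
\toprule
$s$&$\alpha$&$\mu$&$\nu$&$\kappa_1$&$\kappa_2$&$\kappa_3$&\multicolumn{2}{l}{roots of \eqref{eq: E2}, as $(u;\,N,I,I^*,B_4;\,\mathcal E)$}\\
\midrule
0&34&36&27&6&33&31&$(2;\,33,0,1,18;\,32)$&$(8;\,32,25,10,28;\,9)$\\
2&20&45&18&26&24&16&$\mathbf{(12;\,16,7,29,26;\,0)}$&$(16;\,33,34,17,28;\,27)$\\
5&19&46&45&&&&none&\\
6&29&40&4&&&&none&\\
8&16&32&28&14&34&13&$\mathbf{(23;\,18,40,0,24;\,0)}$&$(37;\,41,43,41,30;\,45)$\\
13&31&26&19&22&28&29&$(14;\,45,28,16,15;\,22)$&$(20;\,28,26,23,42;\,17)$\\
14&5&24&22&23&28&5&$(15;\,40,32,19,38;\,42)$&$(39;\,6,26,34,5;\,23)$\\
16&18&20&13&24&18&24&$(16;\,19,6,27,17;\,9)$&$(28;\,46,16,34,45;\,21)$\\
18&43&8&15&32&22&41&$(35;\,23,40,25,7;\,13)$&$(44;\,34,17,42,17;\,37)$\\
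29&43&34&39&39&10&25&$(0;\,22,46,24,38;\,36)$&$(32;\,37,16,16,29;\,7)$\\
31&1&44&5&5&14&28&$(6;\,21,26,18,13;\,15)$&$(33;\,24,16,0,15;\,46)$\\
33&44&44&25&&&&none&\\
35&39&34&27&45&13&18&$\mathbf{(37;\,20,21,20,5;\,0)}$&$(27;\,9,29,31,16;\,12)$\\
38&4&22&26&8&29&45&$(31;\,25,28,17,30;\,16)$&\\
40&8&15&18&17&4&12&$\mathbf{(28;\,1,6,3,14;\,0)}$&$(2;\,42,6,17,4;\,23)$\\
41&35&0&32&36&17&35&$(22;\,31,40,8,35;\,40)$&$(27;\,22,10,29,26;\,16)$\\
\bottomrule
\end{tabular}
\caption{Data for $p=47$. The known orbits are in bold.}\label{table: 47}
\end{table}

The value of $N$ at a unit $\pm\eta^i\eta'^j$ is $i^2-ij+j^2$ times its value at $\eta$. So the values of $N$ on the four known orbits are in the ratio $1:13:7:97$. Together with the values of $s$, this identifies the known orbits with the bold entries.

Each known orbit gives a linear equation \eqref{eq: E4} for $(c_1,c_2,c_3)$. For both primes the resulting system of four equations has rank $3$ and, as Theorem \ref{thm: sieve} predicts, is consistent. Its solution is
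\[
(c_1,c_2,c_3)=(0,1,9)\quad\text{for }p=11,\qquad(c_1,c_2,c_3)=(28,26,3)\quad\text{for }p=47.
\]
The last number in each entry of the tables is $\mathcal E=c_1I+c_2I^*+c_3N^2-B_4$. It vanishes only for the four bold entries, so $\cS_p$ contains no other orbit.
\end{proof}

\subsection{Proof of the main results}

Theorem \ref{thm: equation} follows from Lemmas \ref{lemma: admissible} and \ref{lemma: cross ratio}, Remark \ref{rmk: known}, and Propositions \ref{prop: 5} and \ref{prop: 11 47}.

\begin{proof}[Proof of Theorem \ref{thm: main} and Corollary \ref{cor: five}]
Let $p\in\{5,11,47\}$. Let $E/\Q$ be an elliptic curve without CM such that $\im\rho_{E,7}\subseteq C_{ns}^+(7)$ and $p\nmid\#\im\rho_{E,p}$. By Proposition \ref{prop: reduction} and Theorem \ref{thm: equation}, the corresponding point of $X_{ns}^+(7)$ lies in $\mathcal T$. The points
\[
\infty,\ 0,\ -1,\ 1,\ -2,\ -\tfrac12,\ 2,\ \tfrac54
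\]
are CM, of discriminants $-11,-8,-4,-16,-67,-43,-3,-163$ respectively. The other four points give
\[
j(E)\in\bigl\{\,10^3\cdot7^5,\quad 2^{15}\cdot7^5,\quad(2^2\cdot11\cdot23\cdot149\cdot269)^3,\quad(2^3\cdot17^2\cdot19\cdot29\cdot149)^3\,\bigr\}.
\]
These are integers. So for $p=11,47$, Theorem \ref{thm: BBM} shows that $\im\rho_{E,p}\not\subseteq C_{ns}^+(p)$.

For $p=5$ we exclude both cases of Theorem \ref{thm: Zywina}(ii). None of the four monic polynomials $T^3(T^2+5T+40)-j(E)$ has an integer root, which rules out the first case. In the second case $5$ divides $j(E)$. Indeed, for $5$-integral $r$ we have $v_5(r^2+r-1)\le1$, with equality only if $5\mid2r+1$, and for the other values of $r$ we have $v_5(j(E))=3$. This leaves $j(E)=10^3\cdot7^5\equiv1\pmod3$. Then a quadratic twist of $E$ has good reduction at $3$, with reduced curve $Y^2=X^3+X^2+2$. Its Frobenius has characteristic polynomial
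\[
T^2-T+3\equiv(T-2)(T-4)\pmod5.
\]
No element of $C_{ns}^+(5)$ has non-zero trace and distinct eigenvalues in $\F_5$, so this case is impossible too.

Hence $5$ divides $\#\im\rho_{E,5}$ for every $E$ as in Corollary \ref{cor: five}. A subgroup of $\GL_2(\F_5)$ of order divisible by $5$ either lies in a Borel subgroup or contains $\operatorname{SL}_2(\F_5)$. As the determinant is surjective, the corollary follows.

The curve $X_{ns}^+(7p)$ has no rational cusps, because $F$ is irreducible. A non-CM rational point would give a curve $E$ as above with $\im\rho_{E,p}\subseteq C_{ns}^+(p)$, which we have excluded. This proves Theorem \ref{thm: main} for $p=5,11,47$. The case $p=7$ is Theorem \ref{thm: FL}. For $13\le p\le31$ the curve maps to $X_{ns}^+(p)$, whose rational points are CM by \cite{BDMTV1,BDMTV2} and \cite[Theorem A]{BMV}.
\end{proof}

\end{document}
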